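\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{define}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{THM}{Theorem}
\newtheorem{COR}[THM]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\zo}{\{0,1\}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ext}{\mathrm{Ext}}
\newcommand{\nm}{\mathrm{nm}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\hinf}{H_\infty}

\begin{document}
\title{Deterministic Extractors for Additive Sources\\ of Low Entropy in Every Abelian Group}
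\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An additive source is a set with small doubling that is preserved, up to an $\alpha$ fraction, by many translations. Bhowmick, Gabizon, L\^e and Zuckerman extracted from such sources at linear min-entropy in $\Z_p$ and, under a list-decodability condition, in $\Z_p^d$. We remove the doubling and list-decodability conditions and treat every abelian group of order at most $2^n$. If there are $2^k$ such translations, we obtain error $\alpha+2^{-k^{\Omega(1)}}$ in polynomial time for subpolynomial $k$, namely $k\ge 2^{O(\sqrt{\log n\log\log n})}$, and error $\alpha+1/\poly(n)$ for polylogarithmic $k$. The coefficient of $\alpha$ is optimal, and in $\Z_p$ and $\Z_p^d$ we extract a $1-o(1)$ fraction of the min-entropy.

When the translations include a long arithmetic progression, we obtain the smaller error already for polylogarithmic $k$. This covers progressions and generalized progressions with long sides.
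\end{abstract}

\section{Introduction}
A deterministic extractor turns one sample of an imperfect source into nearly uniform bits, with no other randomness. No function does this for all sources of high entropy, so one looks for weak structural assumptions that suffice. Bhowmick, Gabizon, L\^e and Zuckerman \cite{BGLZ} proposed an assumption from additive combinatorics. We show that half of their assumption is enough, in every finite abelian group and at much smaller entropy.

\begin{define}
A function $\ext:G\to\zo^m$ is an \emph{$\eps$-extractor} for a class of random variables if $\ext(X)$ is within statistical distance $\eps$ of uniform for each $X$ in the class. The \emph{min-entropy} of $X$ is $\hinf(X)=-\log\max_x\Pr[X=x]$.
\end{define}

Logarithms are binary, and a set also stands for the uniform distribution on it. Throughout, $G=\prod_i\Z_{N_i}$ is given by the list of the $N_i\ge2$, its order is at most $2^n$, and $n$ is sufficiently large. Our algorithms are deterministic and use no advice.

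\subsection{Additive and symmetric sources}
For $0\le\alpha<1$ and nonempty $X\subseteq G$, put
\[\Sym_{1-\alpha}(X)=\{g\in G:\ |X\cap(X+g)|\ge(1-\alpha)|X|\}.\]
In \cite{BGLZ}, $X$ is an \emph{$(\alpha,\beta,\tau)$-additive source} if $|X+X|\le|X|^{1+\tau}$ and $|\Sym_{1-\alpha}(X)|\ge|X|^\beta$. Examples are affine subspaces, generalized arithmetic progressions (GAPs) and regular Bohr sets. We keep only the second condition.

\begin{define}[Symmetric source]
A set $X\subseteq G$ is \emph{$(\alpha,k)$-symmetric} if $|\Sym_{1-\alpha}(X)|\ge2^k$.
\end{define}

Thus every $(\alpha,\beta,\tau)$-additive source is $(\alpha,\beta\hinf(X))$-symmetric, whatever $\tau$ is.

\subsection{Related work}
The main theorem of \cite{BGLZ} concerns additive sources in $\Z_p$ with constant entropy rate, constant $\beta$ and sufficiently small $\tau$. It extracts $m$ bits with error $(3\alpha+p^{-\Omega(1)})2^{m/2}\log p$. In particular it needs $\alpha<1/\log p$. The companion theorem for $\Z_p^d$ also assumes list-decodability.

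The closest later work is on sums of independent sources, a model due to Chattopadhyay and Li \cite{CL16}. By Lemma~\ref{lem:reduce} below, extractors for sums of two sources apply to symmetric sources. Over $\F_2^n$, Chattopadhyay and Liao \cite{CL22} reached polylogarithmic entropy with polynomially small error, and Li \cite{Li23} reached entropy $O(\log n)$ with constant error. For negligible error, Li \cite{Li26} recently handled every constant rate, with error $2^{-\Omega(n)}$. Doron and Goodman \cite{DG26} handled entropy $n^{1-c}$ for a small constant $c>0$, with error $2^{-n^{\Omega(1)}}$. All these constructions use linear algebra over $\F_2$. Over $\Z_p$, the Paley graph extractor needs one summand of rate above $1/2$ (see \cite{CL22}).

\subsection{Our results}
Below, $C$ is a sufficiently large and $c>0$ a sufficiently small absolute constant. Each extractor works for all $\alpha$ at once.

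\begin{THM}\label{THM:main}
Let $2^{C\sqrt{\log n\log\log n}}\le k\le n$. There is a function $\ext:G\to\zo^m$ with $m\ge k^c$, computable in time $\poly(n)$, that is an $(\alpha+2^{-k^c})$-extractor for $(\alpha,k)$-symmetric sources.

If $G=\Z_p^d$ for any prime $p$ and any $d\ge1$, and $k/2\le K\le n$, then for the sources that also have min-entropy at least $K$ one can take $m\ge(1-k^{-c})K$.
\end{THM}

If we accept polynomially small error, polylogarithmic entropy suffices.

\begin{THM}\label{THM:polylog}
Let $0<\eps\le1/2$ and $\log^C(n/\eps)\le k\le n$. Both parts of Theorem~\ref{THM:main} hold with error $\alpha+\eps$ and running time $\poly(n/\eps)$.
\end{THM}

The term $\alpha$ is unavoidable, even under small doubling (Proposition~\ref{prop:lower}). For the sources that motivated the model in $\Z_p$, we get small entropy and small error together.

\begin{THM}\label{THM:ap}
Let $\log^Cn\le k\le n$ be an integer. There is a function $\ext:G\to\zo^m$ with $m\ge k^c$, computable in time $\poly(n)$, that is an $(\alpha+2^{-k^c})$-extractor for all $X$ such that $\Sym_{1-\alpha}(X)$ contains $2^k$ distinct elements $0,g,\dots,(2^k-1)g$.
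\end{THM}

\begin{COR}[One symmetry; GAP sources]\label{cor:gap}
If $G=\Z_p^d$ and $p\ge2^k$, this extractor has error at most $2^k\alpha+2^{-k^c}$ whenever $\Sym_{1-\alpha}(X)\neq\{0\}$. In particular, it has error at most $2^{-k}+2^{-k^c}$ on every proper GAP, of any rank, with a side of length at least $4^k$.
\end{COR}

One would like a single theorem with polynomial time, polylogarithmic $k$ and error $\alpha+2^{-k^{\Omega(1)}}$ for all symmetric sources. We do not prove this. The three theorems relax, respectively, the entropy, the running time and the class of sources. Also, at constant rate in $\Z_p$ our term $2^{-k^c}$ is larger than the term $p^{-\Omega(1)}$ of \cite{BGLZ}. Remark~\ref{rem:rate} explains how to keep their term without the doubling condition.

\subsection{Techniques and Proof Overview}
A symmetric source is $\alpha$-close to a sum $A+B$ of independent sources, so we extract from such sums.

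\paragraph{Step 1: Replacing linear maps by views.}
The group $\Z_p$ has no useful quotients. We use instead homomorphisms to a torus, observed at finite precision, and call them \emph{views}. We adapt the condenser of Ta-Shma, Umans and Zuckerman \cite{TUZ} to build a tree of smaller and smaller views. If a view sees entropy, so do almost all its children. At the bottom we place functions that are locally independent when their views see entropy. This follows the plan of \cite{CL16,CL22} and uses the non-malleable extractor of \cite{CGL}.

\paragraph{Step 2: Sieving.}
As in Chattopadhyay and Zuckerman \cite{CZ}, we combine these functions by a resilient formula. Ours is a tree of NOR gates, a biased and iterated form of the Tribes function \cite{BL,AL}. A Brun-type sieve shows that its output $W$ is uniform up to a small multiplicative error. This gives Theorem~\ref{THM:polylog}. (For low-error condensers with a similar guarantee, see \cite{BCDT}.)

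\paragraph{Step 3: Reducing the error.}
We show that each event $W=y$ is approximated, for \emph{every} pair $A,B$, by a short linear combination of rectangles. A gate whose view sees entropy is rarely $1$, so the sieve expands such gates to low degree. A gate whose view sees little entropy has small VC dimension, so it is a union of few rectangles, as in \cite{KNR}. We then let $W$ select a second function that is uncorrelated with all such combinations. For progressions, the low-entropy gates are locally periodic, and Bazzi's theorem \cite{Baz} handles them all at once.

\subsection{Organization}
Section~\ref{sec:defn} collects definitions and known tools. Sections~\ref{sec:views} and~\ref{sec:leaves} construct the views and the leaves. Section~\ref{sec:main} proves the first parts of Theorems~\ref{THM:main} and~\ref{THM:polylog}, and Section~\ref{sec:long} proves the second parts. Section~\ref{sec:ap} treats progressions.

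\section{Definitions}\label{sec:defn}
\subsection{Probability Distributions and Extractors}
The letters $A,B$ denote independent random elements of $G$, and $a,b$ their values.

\begin{lem}\label{lem:reduce}
If $X$ is $(\alpha,k)$-symmetric and $B$ is independent and uniform on $\Sym_{1-\alpha}(X)$, then $X+B$ is $\alpha$-close to $X$. Moreover $\hinf(B)\ge k$ and $\hinf(X)\ge k/2$.
\end{lem}
\begin{proof}
The distance between $X$ and $X+g$ is $1-|X\cap(X+g)|/|X|$, and $\Sym_{1-\alpha}(X)\subseteq X-X$.
\end{proof}

\begin{define}
A function $W:G\to\zo^s$ is \emph{$(k,\eta)$-balanced} if $\Pr[W(A+B)=y]\le(1+\eta)2^{-s}$ for all $y$, whenever $\hinf(A),\hinf(B)\ge k$. Then $W(A+B)$ is $\eta$-close to uniform.
\end{define}

A \emph{rectangle} is a product set in $G\times G$. The \emph{weight} of $f:G\times G\to\mathbb R$ is the least $\sum|c_i|$ over representations $f=\sum c_i\one_{\cR_i}$ by rectangles. Weight is subadditive and submultiplicative, and it bounds $\max|f|$. The norm $\|\cdot\|_1$ of a function is taken under $(A,B)$.

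We use the following published results. All the objects in (T1)--(T4) are computable in polynomial time.
\begin{enumerate}
\item[(T1)] \cite{GUV} For $1\le h\le\ell$ there is a seeded extractor for $\ell$-bit sources of min-entropy $h$ with error $\eps$, seed length $O(\log(\ell/\eps))$ and output length $\lceil h/2\rceil$. It can be taken strong when $h$ exceeds a constant multiple of $\log(\ell/\eps)$.

Listing the outputs over all seeds, with min-entropy $2h$ and error $1/5$, assigns to each $z\in\zo^\ell$ a list $\Gamma_h(z)$ of $\ell^{O(1)}$ strings in $\zo^h$ with this property: each set of density at most $3/4$ contains $\Gamma_h(z)$ for at most $4^h$ strings $z$. (This is trivial if $\ell\le2h$.)

\item[(T2)] \cite[Theorem 1]{CGL} For some $\gamma>0$ there is a function $\nm:\zo^L\times\zo^L\to\zo^{L^{\Omega(1)}}$ as follows. Let $X,Y$ be independent with min-entropy at least $L-L^\gamma$. Take at most $L^\gamma$ pairs of maps $(f_i,g_i)$, where no $f_i$ has a fixed point. Then $\nm(X,Y)$ is $2^{-L^{\Omega(1)}}$-close to uniform jointly with all the $\nm(f_i(X),g_i(Y))$.

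\item[(T3)] \cite{RRV} For $\varrho>1$ there are sets $S_1,\dots,S_m$ of size $\ell$, in a universe of size $\lceil\ell/\ln\varrho\rceil\ell$, with $\sum_{j<i}2^{|S_i\cap S_j|}\le\varrho(m-1)$ for all $i$. For $\varrho=1$, a universe of size $O(\ell^2\log m)$ suffices.

\item[(T4)] \cite{Nis} A generator with seed length $O(T^2)$ fools read-once branching programs of length and width at most $2^T$, with error $2^{-T}$.

\item[(T5)] \cite{Hau} For any distribution and $0<\zeta<1/2$, a family of Boolean functions of VC dimension $v$ splits into $\zeta^{-O(v)}$ classes, each of $L_1$-diameter at most $\zeta$.

\item[(T6)] \cite{Baz} For a CNF $\Phi$ with $M$ clauses there are polynomials $P^-\le\Phi\le P^+$ of degree $O(\log^2(M/\zeta))$ with $\E(P^+-P^-)\le\zeta$ under the uniform distribution.
\end{enumerate}

\subsection{Views and Queries}
Let $\T=\mathbb R/\Z$, and let $\|\cdot\|$ be the $\ell_\infty$ distance to $0$ in $\T^d$.

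\begin{define}[View]
A \emph{view} $V=(\vp,w)$ of dimension $d$ consists of a homomorphism $\vp:G\to\T^d$ and a \emph{precision} $w\in\mathbb N$. The \emph{ball} around $a$ is $\{x:\|\vp(x-a)\|<2^{-w}\}$. The point $a$ is \emph{$\kappa$-light} for $V$, with respect to $A$, if its ball has $A$-probability at most $2^{-\kappa}$. Otherwise it is \emph{$\kappa$-heavy}.
\end{define}

Lightness of $b$ always refers to $B$. The \emph{identity view} is $x\mapsto(x_i/N_i)_i$ with precision $n$, and its balls are single points. A maximal family of $\kappa$-heavy points with disjoint balls has fewer than $2^\kappa$ members. We call them the \emph{centers}. Under $\vp$, every heavy point is within $2^{1-w}$ of a center.

Three operations shrink balls, and so preserve lightness. One may raise the precision, or concatenate several views of equal precision. One may also \emph{split} $V$: if $qv\ge w$, pass to
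\[\big((2^{iv}\vp)_{0\le i<q},\ v+1\big).\]
Splitting shrinks balls because $\|2^vz\|=2^v\|z\|$ when $\|z\|<2^{-v-1}$.

A \emph{query} is a homomorphism $\xi:G\to\T$. Its \emph{answer} at $x$ is $\lfloor10\xi(x)\rfloor$, where $\T$ is identified with $[0,1)$. The \emph{reading} of $V$ at $x$ lists the answers to the queries $2^i\vp_j$ for $0\le i<w$ and $j\le d$. By splitting with $v=1$, two points with equal readings lie in each other's balls.

\begin{lem}\label{lem:class}
Given a query, a distribution $A$ and $0<\zeta<1$, one can partition $G$ into $O(1/\zeta)$ classes so that, for $b,b'$ in one class, the answers at $A+b$ and $A+b'$ differ with probability at most $\zeta$.
\end{lem}
\begin{proof}
The ten random points $j/10-\xi(A)$ define a measure of mass $10$ on $\T$. Cut $\T$ into $O(1/\zeta)$ single points and open arcs, each arc of mass at most $\zeta$. Classify $b$ by $\xi(b)$.
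\end{proof}

\begin{lem}\label{lem:bias}
Given a view $(\vp,w)$ of dimension $d$ and $T\ge\log(dw)+4$, there are efficiently computable queries $\xi_\sigma$, indexed by strings of $O(T^2)$ bits, such that $|\E_\sigma e^{2\pi i\xi_\sigma(x)}|\le2^{-T}$ whenever $\|\vp(x)\|\ge2^{-w}$. Each has the form $\langle\mathbf c,\vp\rangle$ with $\mathbf c$ integral and $\|\mathbf c\|_{\ell_1}\le2^{w+O(T)}$.
\end{lem}
\begin{proof}
List each query of the reading $4T$ times. One of these queries has norm at least $1/4$ at $x$, so a uniformly random subsum has bias at most $\cos(\pi/4)^{4T}=2^{-2T}$. A branching program of width $2^{O(T)}$ computes the subsum at $x$ to within $2^{-2T}$. Choose the subsum by (T4), with parameter a large multiple of $T$.
\end{proof}

\subsection{Parameters}
Let $\la\ge\log^4n$ be a power of $4$, and put $s=\sqrt\la$ and $\la_1=\la^3$. Each of $\la_2,\la_3,R$, in this order, is a sufficiently large fixed integer power of the preceding parameter. The exponents are determined in Section~\ref{sec:leaves}. In Sections~\ref{sec:views}--\ref{sec:main} we assume $R\le n$ and $\hinf(A),\hinf(B)\ge R$, except in Lemma~\ref{lem:cond}, where $R$ is a free parameter.

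\section{Condensing views}\label{sec:views}
The next lemma is a metric version of the condenser in \cite{TUZ}. Its constant $c_0$ does not depend on the input dimension.

\begin{lem}\label{lem:cond}
There is an absolute constant $c_0$ such that for every integer $c_1\ge1$ there is $c_2$ as follows. Let $R\ge64$ be a power of two, $q\le R$, and $V=(\vp,w)$ a view of dimension $R^{c_1}D$. For each $z\in\zo^q$ one can efficiently compute a $0/1$ matrix $M_z$, defining a view
\[V_z=\big(M_z\vp,\ w+\lceil\log(16R^5D)\rceil\big)\]
of dimension $R^{c_0}D$, with the following property. For every $A$ and all integers $\kappa\le R$ and $\kappa'$, outside an event of probability $2^{\kappa-\kappa'+3}$, if $a$ is $\kappa'$-light for $V$ then it is $\kappa$-light for all but $R^{c_2}$ of the $V_z$.
\end{lem}
\begin{proof}
Write $R=2^\ell$, $\beta=2^{c_1}$ and $\delta=2^{-w}$. Regard $\vp(x)$ as an array indexed by $[\beta]^\ell$ with entries in $\T^D$. For $u=(u_1,\dots,u_\ell)\in(\zo^\beta)^\ell$, let $\vp_u$ be the sum of the entries whose index satisfies $u_j(i_j)=1$ for all $j$. If one of several vectors has norm at least $\delta$, then a random subsum has norm at least $\delta/2$ with probability at least $1/2$. Applying this along each axis gives
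\begin{equation}\label{eq:dist}
\|\vp(x)\|\ge\delta\quad\Longrightarrow\quad\Pr_u\big[\|\vp_u(x)\|\ge\delta/R\big]\ge1/R.
\end{equation}

Take $R^3$ sets $S_i$ of size $\beta\ell$ from (T3), with $\varrho=R$. The universe has size $O_{c_1}(\log R)$. For an index $i$ and a string $y$ on the universe, put $\sigma=(i,y)$ and
\[I_\sigma=\{y'|_{S_j}:\ j<i,\ y'=y\text{ outside }S_i\}.\]
Then $|I_\sigma|\le R^4$. Let $V^\sigma$ be the view $(\vp_u)_{u\in I_\sigma}$ with the stated precision. Its balls have radius $\delta'\le\delta/(16R^5D)$. Call a point \emph{bad} if it is $\kappa$-heavy for more than half of the $V^\sigma$.

\begin{claim}
A set of bad points that is $\delta$-separated under $\vp$ has fewer than $2^{\kappa+3}$ elements.
\end{claim}
\begin{proof}
Suppose $\mathcal X$ is such a set of size $2^{\kappa+3}$. Cut $\T$ into half-open arcs of length $\delta/R$, with a random shift, and take the product grid on $\T^D$. Let $\omega(x)_u$ be the cell containing $\vp_u(x)$. By \eqref{eq:dist}, the words $\omega(x)$ for $x\in\mathcal X$ have pairwise relative distance at least $1/R$.

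Given $y$, predict the symbol of $\omega(x)$ at $y|_{S_i}$ to be the most common one among the points of $\mathcal X$ that agree with $x$ at $y|_{S_1},\dots,y|_{S_{i-1}}$. Each mistake at least halves this set of points. So for every $x$ and $y$ there are at most $\kappa+3\le2R$ mistakes among the $R^3$ indices. Say that $\sigma=(i,y)$ \emph{decodes} $x$ if the $i$th prediction is wrong for less than a $1/(2R)$ fraction of the values of $y|_{S_i}$, the rest of $y$ being fixed. By Markov's inequality, each $x$ is decoded by all but a $4/R$ fraction of the $\sigma$. These predictions depend only on $\omega(x)|_{I_\sigma}$. By the distance bound, two points decoded by $\sigma$ therefore differ on $I_\sigma$.

If $x$ is heavy for $V^\sigma$, the grid separates it from its center, in some coordinate of $V^\sigma$, with probability at most $R^4D\cdot2\delta'R/\delta\le1/8$. Hence for some shift, a fraction at least $1/2-1/8-4/R>1/8$ of the pairs $(x,\sigma)$ have $x$ decoded by $\sigma$ and agreeing on $I_\sigma$ with a center. But each $\sigma$ has fewer than $2^\kappa=|\mathcal X|/8$ centers, a contradiction.
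\end{proof}

The balls around a maximal separated set of bad $\kappa'$-light points cover all such points. So these points have probability at most $2^{\kappa+3-\kappa'}$. The index $\sigma$ has $h=O_{c_1}(\log R)$ bits. Let $V_z$ concatenate the $V^\sigma$ with $\sigma\in\Gamma_h(z)$, padded with zero coordinates. A point that is not bad is heavy for at most $4^h$ of the $V_z$.
\end{proof}

Call a view \emph{small} if it has dimension at most $R^{c_0+1}$ and precision $R$. A \emph{tree of views} is a complete $2^q$-ary tree with a view and a lightness threshold at each node. The root has the identity view, and all thresholds lie in $[R/2,R]$. The bottom views are small and have threshold $R/2$. Every point is light at the root. The tree has \emph{defect} $r$ if for every $A$, outside an event of probability $2^{-3\la}$, a point that is light at an internal node is light at all but $r$ of its children.

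\begin{lem}\label{lem:tree}
For $q\le\la$ there are a \emph{deep} tree of views, of depth $O(\log n/\log R)$ and defect $R^{O(1)}$, and a \emph{shallow} one, of depth $1$ and defect $n^{O(1)}$. The defects do not depend on $q$, and each view is computable in time $\poly(n)$.
\end{lem}
\begin{proof}
The deep tree has two stages of $h_1=\lceil\log n/\log R\rceil$ levels each. Both use Lemma~\ref{lem:cond} with $c_1=c_0+1$.

Pad the identity view to dimension $R^{c_0+h_1}$. Each level of the first stage divides the dimension by $R$. The precision can be kept at $n$, because nonzero values of a homomorphism $G\to\T$ have norm at least $2^{-n}$.

In the second stage the dimension is $R^{c_0}$. At each level, split the view into $R$ parts with $v=\lceil w/R\rceil$, and apply the lemma with $D=1$. The precision becomes $v+O(\log R)$. At the bottom it is $O(\log R)$, and we raise it to $R$.

Let the thresholds increase by $\la^3$ per level, from $R/2$ at the bottom. There are at most $2^{\la^2}$ nodes, so a union bound gives defect $r=R^{O(1)}$.

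For the shallow tree, take a deep tree whose branching is the least power of two exceeding $4h_1r$. It has $M=n^{O(1)}$ bottom views, and a non-exceptional point is light for at least half of them. Let the view with index $z$ concatenate those listed in $\Gamma_{\log M}(z)$. The defect is at most $M^2$.
\end{proof}

\section{Locally independent functions}\label{sec:leaves}

\begin{lem}\label{lem:leaf}
Let $q\le\la$. For every small view $V=(\vp,R)$, index $z\in\zo^q$ and \emph{name} $\nu\in\zo^\la$, there is a polynomial-time function $f_{V,z,\nu}:G\to\zo^\la$, called a \emph{leaf}. Given $A,B$, each leaf has a rectangle of \emph{good} pairs, and the following hold.
\begin{enumerate}
\item[(a)] Goodness does not depend on $\nu$. The point $b$ is good if it is $R/2$-light for $V$. Outside an event of probability $2^{-R/4}$, a point $a$ that is $R/2$-light for $V$ is good for all but $R^{O(1)}$ indices $z$.
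\item[(b)] A leaf is determined by the answers to the queries $\langle\mathbf c,\vp\rangle$ with $\mathbf c$ integral and $\|\mathbf c\|_{\ell_1}\le4^R$.
\item[(c)] Take at most $\la$ leaves with distinct names, on arbitrary small views. Let $\cR$ be a rectangle that is good for all of them, and let $\psi$ be a $[0,1]$-valued function of their outputs at $A+B$. Then $|\E[\one_\cR\psi]-\Pr[\cR]\,\bar\psi|\le2^{-\la}$, where $\bar\psi$ is the mean of $\psi$ on uniform strings.
\end{enumerate}
\end{lem}
\begin{proof}
\textbf{Construction.} Split $V$ with $v=1$. For $i=1,2,3$, pad the result and apply Lemma~\ref{lem:cond} to it with $\la_i$ in place of $R$, $D=1$, $\kappa=\la_i$ and $\kappa'=R/2$. Let $V_i$ be the view with index $z$. Its reading has at most $\la_i^{c_0+1}$ bits. Call $a$ good if it is $\la_i$-light for $V_i$ for all three $i$. This gives (a).

Take queries $\xi_\sigma$, $\sigma\in\zo^\la$, from Lemma~\ref{lem:bias} for $V$, with $T=O(\log R)$. Since $\cos(\pi/5)>0.8$,
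\begin{equation}\label{eq:sep}
\|\vp(x)\|\ge2^{-R}\quad\Longrightarrow\quad\Pr_\sigma\big[\|\xi_\sigma(x)\|<1/10\big]\le3/4.
\end{equation}
Write $E$ for strong extractors from (T1) with error $2^{-6\la}$ and seeds padded to $\la^2$ bits. On input $x$, do the following.
\begin{enumerate}
\item For $i=1,2,3$, let $Y_i$ be the reading of $V_i$.
\item For $i=1,2$, let $U_i$ list the answers to the queries $\xi_\sigma$ with $\sigma\in\Gamma_\la(Y_i)$.
\item Let $\Gamma_{\la^2}(U_1)=(\sigma_1,\dots,\sigma_J)$. Put $(T_j,T'_j)=E(Y_3,\sigma_j)$ and $T''_j=E(U_2,T'_j)$.
\item Output the first $\la$ bits of $\bigoplus_{j\le J}\nm\big((\nu,j,T_j),T''_j\big)$.
\end{enumerate}
Here $U_i$ has $\la_i^{O(1)}$ bits and $J=\la_1^{O(1)}$. Choose $L=\la_1^{O(1)}$ so that $L^\gamma\ge\la^4J$ and $\nm$ has at least $\la$ output bits and error at most $2^{-3\la}$. The prefix $(\nu,j)$ is padded to $2\la$ bits, and $T_j,T'_j,T''_j$ have $L-2\la$, $\la^2$ and $L$ bits. Property (b) is immediate from the construction.

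\medskip\noindent\textbf{Independence.} We may assume $\Pr[\cR]\ge2^{-\la}$. Condition on $\cR$. This keeps $A,B$ independent and multiplies probabilities by at most $2^\la$. By a hybrid argument, it suffices to show that the first leaf is $2^{-2\la}$-close to uniform given the others.

Call a probability \emph{negligible} if it is $O(2^{-3\la})$. We shall repeatedly reveal a function of $a$ alone or of $b$ alone, which preserves independence. Outside a negligible event, revealing $u$ bits multiplies probabilities by at most $2^{u+3\la}$. Entropy statements below refer to the first leaf.

\emph{Step 1.} Apply Lemma~\ref{lem:class}, with $\zeta=2^{-4\la}$, to every query in the strings $Y_1,Y_2,Y_3$ of all the leaves. Reveal the joint class of $b$, and compute these strings with a fixed member of the class in place of $b$. They change with negligible probability, and they are now functions of $a$. By goodness, $\hinf(Y_i)\ge\la_i-\la$. We revealed $\la_3^{O(1)}$ bits. Taking $R$ large enough, every ball of $V$ around a point in the support of $B$ still has probability at most $2^{-R/4}$.

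Suppose $b,b'$ are not in each other's balls. By \eqref{eq:sep} and (T1), for all but $4^\la$ values of $Y_i$, some listed query has different answers at $a+b$ and $a+b'$, whatever $a$ is. So the collision probability of $U_i$ given $a$ has mean at most
\[2^{-R/4}+4^\la2^{\la-\la_i}\le2^{-\la_i/2}.\]
Call $a$ \emph{typical} if this collision probability is at most $2^{-\la_i/3}$ for $i=1,2$. Atypical points have negligible probability. Given a typical $a$, we have $\hinf(U_i)\ge\la_i/6$.

\emph{Step 2.} Reveal $Y_1,Y_2$ for all the leaves. This fixes the queries in all the $U_i$. Apply Lemma~\ref{lem:class} to these queries with the roles of $a$ and $b$ exchanged, and reveal the joint class of $a$. Compute the $U_i$ with a fixed point in place of $a$, chosen to match everything revealed and to be typical if possible. Up to negligible error, all the $U_i$ are now functions of $b$, and $\hinf(U_i)\ge\la_i/6$. We revealed $\la_2^{O(1)}$ bits of $a$. Taking $\la_3$ large enough, $\hinf(Y_3)\ge\la_3/2$.

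\emph{Step 3.} For all but a $2^{-3\la}$ fraction of seeds $\sigma$, the string $E(Y_3,\sigma)$ is $2^{-3\la}$-close to uniform. By (T1), some $\sigma_j$ is such a seed, except with probability $4^{\la^2}2^{-\la_1/6}$. Reveal $U_1$ for all the leaves, and fix such a $j$. Taking $\la_2$ large enough, $U_2$ retains min-entropy at least $2L$. All the strings $T,T'$ are now functions of $a$, and $(T_j,T'_j)$ is negligibly far from uniform.

\emph{Step 4.} Reveal all the strings $T'$, which total at most $\la^3J$ bits. All the $T''$ are now functions of $b$. Since $E$ is strong, $T''_j$ is negligibly far from uniform on average. Likewise $(\nu,j,T_j)$ is, on average, negligibly far from having min-entropy $L-\la^3J-5\la\ge L-L^\gamma$.

There are fewer than $\la J$ other calls to $\nm$ in all the leaves. Their first arguments are functions of $a$, with prefixes different from $(\nu,j)$. Their second arguments are functions of $b$. So they can be generated from $(\nu,j,T_j)$ and from $T''_j$, respectively, using independent randomness on the two sides. Fix that randomness and apply (T2). The $j$th term of the first leaf is negligibly far from uniform given all the other terms, which proves (c).
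\end{proof}

\section{Extractors for symmetric sources}\label{sec:main}
By Lemma~\ref{lem:reduce}, the first parts of Theorems~\ref{THM:main} and~\ref{THM:polylog} follow from the next statement.

\begin{thm}\label{thm:bal}
For $k$ as in Theorem~\ref{THM:main}, there is a $(\sqrt k,2^{-k^{\Omega(1)}})$-balanced function computable in time $\poly(n)$. For $k,\eps$ as in Theorem~\ref{THM:polylog}, there is a $(\sqrt k,\eps)$-balanced function computable in time $\poly(n/\eps)$. Both output $k^{\Omega(1)}$ bits, and at most $\sqrt k/2$ bits.
\end{thm}

\subsection{The formula}
Let $t$ be a power of two, and take a tree of views of depth $h$ and branching $t^2$. Give each bottom view $V$ the $t^2$ leaves $f_{V,z,\nu}$ as children. Let $\rho$ solve $\rho=(1-\rho)^t$. Comparing the two sides shows that $1/t\le\rho\le(\ln t)/t$.

We turn the tree into a formula. A leaf evaluates to $1$ if its output, as an integer, is below a fixed integer within $1$ of $\rho2^\la$. Each node of the tree becomes a NOR of $t$ \emph{intermediate} gates. Each intermediate gate is a NOR of $t$ of the node's children, and different ones use disjoint children. An \emph{output gate} is a NOR of $t'$ copies of the whole formula, where $t'\le t$ is within $1$ of $\ln2/|\ln(1-\rho)|$. Let $W:G\to\zo^s$ consist of $s$ output gates, with distinct names on all leaves of all copies.

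The leaves form layer $0$, the bottom views layer $2$, and the output gates layer $H=2h+3$. An intermediate gate inherits its parent's view and threshold. Write $Z_v$ for the value of $v$ at $a+b$.

Let $\Omega$ be the rectangle on which neither $a$ nor $b$ is exceptional for the tree or for Lemma~\ref{lem:leaf}(a). On $\Omega$, if both points are light at a node, then all but $r$ of its children are light for both (or good, for leaves). Here $r=R^{O(1)}$ for the deep tree and $r=n^{O(1)}$ for the shallow tree. Put $\theta=\log(\la t)$. We require
\begin{equation}\label{eq:par}
\eta:=(8\ln t)^Hr/t\le1/s\qquad\text{and}\qquad s(20\theta)^{H+1}\le\la.
\end{equation}
Then the formula has size at most $2^\la$, and $\Pr[\Omega]\ge1-2^{-2\la}$.

\begin{lem}\label{lem:sieve}
For either tree, every rectangle $\cR$ and every $y\in\zo^s$,
\begin{equation}\label{eq:upper}
\Pr[(A,B)\in\cR,\ W(A+B)=y]\le e^{s\eta}2^{-s}\Pr[\cR]+2^{-3s}.
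\end{equation}
\end{lem}

Call $W$ \emph{$\Lambda$-simple} for $A,B$ if each indicator $\one[W(a+b)=y]$ is within $2^{-3s}$, in $\|\cdot\|_1$, of a function of weight at most $2^\Lambda$.

\begin{lem}\label{lem:simple}
For the deep tree with $t=R^{O(1)}$, the function $W$ is $R^{O(1)}$-simple for all $A,B$.
\end{lem}

\begin{lem}\label{lem:boost}
Given $W$ and $\Lambda=\la^{O(1)}$, there is $k_0=\la^{O(1)}$ as follows, provided $k_0\le n$. Put $m=\lfloor s/10\rfloor$. There is a function $F:G\to\zo^m$, computable in polynomial time from $x$ and $W(x)$, such that
\[\Pr[F(A+B)=y]\le(1+2^{-m})2^{-m}\quad\text{for all }y\]
whenever $\hinf(A),\hinf(B)\ge k_0$, \eqref{eq:upper} holds with $\eta\le1/s$, and $W$ is $\Lambda$-simple for $A,B$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:bal}]
Choose $\la=k^{\Omega(1)}$ with $R,k_0\le\sqrt k$.

For the first statement, use the deep tree, with $t$ the least power of two above $r\la^2$. Then $\theta=O(\log\la)$ and $H=O(\log n/\log\la)$. The hypothesis on $k$ gives $(20\theta)^{H+1}\le\sqrt\la$, and \eqref{eq:par} follows. The formula has size at most $st^H=n^{O(1)}$. Apply the three lemmas.

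For the second, use the shallow tree, with $t$ the least power of two above $(rn/\eps)^2$. Then $H=5$, $\theta=O(\log(n/\eps))$ and $\eta\le\eps/(10n)$. So \eqref{eq:par} holds. Lemma~\ref{lem:sieve} with $\cR=G\times G$ shows that $W$ itself is balanced.
\end{proof}

\subsection{The sieve}
\begin{proof}[Proof of Lemma~\ref{lem:sieve}]
We attach rectangles $\cL_v\subseteq\cU_v\subseteq\Omega$ to every vertex of the formula. For a leaf, both are the good pairs in $\Omega$. For a node of the tree, both are the pairs in $\Omega$ with $a$ and $b$ light. For an output gate, both are $\Omega$. For an intermediate gate $v$, let $\cU_v$ be that of its parent, and let $\cL_v=\cU_v\cap\bigcap_u\cU_u$, over its children $u$. Then for every gate $v$:
\begin{itemize}
\item a pair in $\cU_v$ lies in $\cL_u$ for all but $r$ children $u$;
\item a pair in $\cL_v$ lies in $\cU_u$ for all children $u$.
\end{itemize}
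For leaves put $P_v=Q_v=\one_{\cU_v}Z_v$. For gates put
\[P_v=\one_{\cU_v}\prod_u(1-Q_u),\qquad Q_v=\one_{\cL_v}\prod_u(1-P_u).\]
By induction on the layer, $Q_v\le\one_{\cU_v}Z_v\le P_v$. Define $P^*_v,Q^*_v$ in the same way, with the leaf outputs replaced by uniform strings independent of everything else. Again $Q^*_v\le P^*_v$.

\begin{claim}\label{clm:ideal}
Fix $(a,b)$, and put $\eta_j=(8\ln t)^jr/t$. If $v$ is in layer $j<H$, then $\E P^*_v\le\rho e^{\eta_j}$, and $\E Q^*_v\ge\rho e^{-\eta_j}$ when $(a,b)\in\cL_v$. For output gates the same holds with $1/2$ in place of $\rho$.
\end{claim}
\begin{proof}
For leaves this holds because $2^{-\la}\le t^{-2}$. Let $\chi(x)=\ln(1-\rho e^x)$. Then $t\chi(0)=\ln\rho$, and $|\chi|,|\chi'|\le4\rho$ on $[-1,1]$. The children of a gate are independent. So for $v$ in layer $j+1<H$,
\[\ln\E P^*_v\le(t-r)\chi(-\eta_j),\qquad\text{and}\qquad\ln\E Q^*_v\ge t\chi(\eta_j)\ \text{ on }\cL_v.\]
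Both bounds are within $4t\rho\eta_j+4r\rho\le\eta_{j+1}$ of $\ln\rho$. For an output gate all children have $\cL_u=\Omega$, and $t'\chi(\pm\eta_{H-1})$ is within $4\rho+4t\rho\eta_{H-1}\le\eta_H$ of $-\ln2$.
\end{proof}

Put $s_j=s(20\theta)^{H-j}$ and $\eps_j=2^{-2\theta s_j}$. By \eqref{eq:par}, $\eps_j\ge2^{-\la}$. For a set $S$ of vertices, write $F_S=\prod_{v\in S}F_v$ and let $S^-$ be the set of their children.

\begin{claim}\label{clm:transfer}
Let $S$ consist of at most $s_j$ vertices of layer $j$, and choose $F_v\in\{P_v,Q_v\}$ for each. Then $|\E\one_\cR F_S-\E\one_\cR F^*_S|\le\eps_j$ for every rectangle $\cR$.
\end{claim}
\begin{proof}
For $j=0$ this is Lemma~\ref{lem:leaf}(c). For $j>0$ we have $\one_\cR F_S=\one_{\cR'}\prod_{u\in S^-}(1-F_u)$, for a rectangle $\cR'$ and suitable $F_u\in\{P_u,Q_u\}$. Put $s'=s_{j-1}$. The Bonferroni inequalities give, with $J$ ranging over subsets of $S^-$,
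\begin{equation}\label{eq:bonf}
\Big|\prod_{u\in S^-}(1-F_u)-\sum_{|J|<s'}(-1)^{|J|}F_J\Big|\le\sum_{|J|=s'}F_J.
\end{equation}
There are at most $2^{\theta s'}$ sets with $|J|\le s'$. By Claim~\ref{clm:ideal},
\begin{equation}\label{eq:tail}
\sum_{|J|=s'}\E F^*_J\le\binom{s_jt}{s'}(e\rho)^{s'}\le\Big(\frac{e^2s_j\ln t}{s'}\Big)^{s'}\le2^{-s'}.
\end{equation}
Apply \eqref{eq:bonf} to both $F$ and $F^*$, and use induction on each $F_J$, including those on the right side. The total error is at most $2\cdot2^{-s'}+2^{\theta s'}\eps_{j-1}\le3\cdot2^{-s'}\le\eps_j$.
\end{proof}

On $\Omega$ we have $\one[W=y]\le\prod_{y_v=1}P_v\prod_{y_v=0}(1-Q_v)$, where $v$ ranges over the output gates. For each pair in $\Omega$, the starred version of this product has mean at most $(e^\eta/2)^s$. Expand it into at most $2^s$ monomials and apply Claim~\ref{clm:transfer} on $\cR\cap\Omega$. The additive error is at most $2^s\eps_H+2^{-2\la}\le2^{-3s}$.
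\end{proof}

\subsection{Approximation by rectangles}
\begin{proof}[Proof of Lemma~\ref{lem:simple}]
For a gate $u$ in a layer $2\le j<H$, let $C_u$ equal $Z_u$ if $a$ or $b$ is heavy for its view, and $0$ otherwise. For all gates put $Z'_u=\one_{\cU_u}Z_u$.

\begin{claim}\label{clm:cheap}
Each $C_u$ is within $2^{-2\la}$ of a Boolean function of weight $2^{R^{O(1)}}$. So is each $Z_u$ in layer $2$, for either tree.
\end{claim}
\begin{proof}
Let $(\vp,w)$ be the view of $u$. We show that the functions $b\mapsto Z_u(a+b)$, for heavy $a$, form a family of VC dimension $R^{O(1)}$. The value $Z_u$ is determined by $2^{R^{O(1)}}$ queries $\langle\mathbf c,\vp\rangle$ with $\mathbf c$ integral.

In the first stage of the tree, the heavy points take at most $2^R$ values under $\vp$. So the family has at most $2^R$ members.

In the second stage the dimension $d$ is $R^{O(1)}$, and $\|\mathbf c\|_{\ell_1}\le2^{w+R^2}$. Indeed, the bound at the bottom is $4^R$. Passing from a child of precision $v+O(\log R)$ to its parent multiplies the norm by at most $R^{c_0+1}2^{(R-1)v}$, and $(R-1)v\le w+R-v$. So each level adds at most $2R$ to the excess of $\log\|\mathbf c\|_{\ell_1}$ over the precision.

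Write a heavy point as $\vp(a)=\vp(a_0)+x$, where $a_0$ is one of at most $2^R$ centers and $x\in[-2^{1-w},2^{1-w}]^d$. Then $|\langle\mathbf c,x\rangle|\le2^{R^2+1}$. For fixed $a_0$ and $b$, the value $Z_u(a+b)$ is therefore determined by the position of $x$ relative to $2^{R^{O(1)}}$ hyperplanes. An arrangement of $M$ hyperplanes in $\mathbb R^d$ has at most $(2M+1)^d$ faces. If $N$ points $b$ are shattered, then $2^N\le2^R(N2^{R^{O(1)}})^d$, and so $N\le R^{O(1)}$.

By (T5), the heavy points $a$ split into $2^{R^{O(1)}}$ classes of diameter $2^{-3\la}$ under $B$. Replace each $a$ by a representative of its class. This approximates $Z_u\one[a\text{ heavy}]$ by a disjoint union of $2^{R^{O(1)}}$ rectangles. Treat $Z_u\one[b\text{ heavy}]$ symmetrically, and multiply it by $\one[a\text{ light}]$.

A small view covers all of $G$ with $2^{R^{O(1)}}$ balls. So in layer $2$ the same argument applies to all $a$.
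\end{proof}

We prove by induction on $j\ge2$ that, for at most $s_j$ gates $S$ in layer $j$, the product $Z'_S$ is within $\eps_j$ of a function of weight $2^{R^{O(1)}}$. The claim gives the case $j=2$. On $\Omega$ we have $1-Z_u=(1-C_u)(1-Z'_u)$. So for $j>2$,
\begin{equation}\label{eq:factor}
Z'_S=\Phi\Psi,\qquad\Phi=\prod_{v\in S}\one_{\cU_v}\prod_{u\in S^-}(1-C_u),\qquad\Psi=\prod_{u\in S^-}(1-Z'_u).
\end{equation}
Since $|S^-|\le\la t=R^{O(1)}$, the claim gives a Boolean $\tilde\Phi$ of weight $2^{R^{O(1)}}$ with $\|\Phi-\tilde\Phi\|_1\le2^{-\la}$.

Expand $\Psi$ by \eqref{eq:bonf}, with $s'=s_{j-1}$. Since $Z'_u\le P_u$, Claim~\ref{clm:transfer} and \eqref{eq:tail} bound the mean of the remainder by $2^{-s'}+2^{-\theta s'}$. Replace each main term by its inductive approximation, and call the result $\tilde\Psi$. Then $\|\Psi-\tilde\Psi\|_1\le3\cdot2^{-s'}$. Both $\Psi$ and $\tilde\Phi$ are Boolean, so
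\[\|\Phi\Psi-\tilde\Phi\tilde\Psi\|_1\le\|\Phi-\tilde\Phi\|_1+\|\Psi-\tilde\Psi\|_1\le\eps_j.\]
Each of the $H\le R$ layers adds the same amount $R^{O(1)}$ to the logarithm of the weight. This completes the induction.

Finally, on $\Omega$ the indicator $\one[W=y]$ is a signed sum of at most $2^s$ products $Z'_S$ of output gates. The resulting error is at most $2^s\eps_H+2^{-2\la}\le2^{-3s}$.
\end{proof}

\subsection{Reducing the error}
\begin{proof}[Proof of Lemma~\ref{lem:boost}]
Let $\la'\ge\Lambda+3s+\la$ be a fixed power of $\la$, and let $k_0$ be the value of $R$ belonging to $\la'$. Take the shallow tree and the leaves for the parameter $\la'$, with $q=s/2$. For $u=(z,z')\in\zo^s$, let $f_u$ be the first $m$ bits of $f_{V_z,z',0}$, and let $\mathcal G_u$ be its good rectangle. Define
\[F(x)=f_{W(x)}(x).\]

Outside a rectangle's complement of probability $2^{-\la'}$, neither $a$ nor $b$ is exceptional, and each fails to be good for at most $n^{O(1)}2^{s/2}$ values of $u$. Within that rectangle, the complement of $\mathcal G_u$ is a union of two rectangles. Apply \eqref{eq:upper} to these and sum over $u$. As $s\ge\log^2n$,
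\[\Pr[(A,B)\notin\mathcal G_W]\le2^{-\la'}+n^{O(1)}2^{-s/2}+2\cdot2^{-2s}\le2^{-s/3}.\]
Now fix $y$ and $u$. Replace $\one[W=u]$ by its approximation, and apply Lemma~\ref{lem:leaf}(c) to each of its rectangles. This gives
\[\Big|\E\,\one[W=u]\,\one_{\mathcal G_u}\big(\one[f_u=y]-2^{-m}\big)\Big|\le2^{-3s}+2^{\Lambda-\la'}\le2\cdot2^{-3s}.\]
Summing over $u$ yields $\Pr[F=y]\le2^{-m}+2^{-s/3}+2\cdot2^{-2s}\le(1+2^{-m})2^{-m}$.
\end{proof}

\section{Extracting almost all the entropy in $\Z_p^d$}\label{sec:long}
We use a balanced function as the seed of Trevisan's extractor \cite{Tre,RRV}, applied to the same sample. This way of lengthening the output comes from \cite{GRS,Sha}. The second parts of Theorems~\ref{THM:main} and~\ref{THM:polylog} follow from Lemma~\ref{lem:reduce}, Theorem~\ref{thm:bal} and the next lemma. Take $k_0=\sqrt k$, and for Theorem~\ref{THM:polylog} rescale $\eps$ by a constant.

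\begin{lem}
Let $G=\Z_p^d$, and let $W:G\to\zo^s$ be $(k_0,\eta)$-balanced, with $\eta\le1$ and $\log^{20}n\le s\le k_0/2$. Put $T=\lfloor s^{1/10}\rfloor$ and let $10k_0\le K\le n$. From $x$ and $W(x)$ one can compute $m\ge(1-2/T)K-4k_0$ bits in polynomial time. They are $O(\eta+n2^{-T})$-close to uniform on $A+B$ whenever $\hinf(A)\ge K$ and $\hinf(B)\ge2k_0$.
\end{lem}
\begin{proof}
Put $\beta=T^2$. Take $\xi_\sigma$ from Lemma~\ref{lem:bias} for the identity view, with bias $2^{-5\beta}$. We first define a hash family into an alphabet $\Sigma$, with $O(T^4)$-bit keys and collision probability at most $(1+O(2^{-2T}))/|\Sigma|$. For each key we also define a \emph{message} of $a$.

If $p\le2^{3\beta}$, the hash is $p\xi_\sigma(x)\in\Z_p$, and the message is the hash of $a$. The collision probability is at most $1/p+2^{-5\beta}$.

If $p>2^{3\beta}$, the hash is the first $\beta$ binary digits of $\xi_\sigma(x)+u$, where $u\in\T$ is a random multiple of $2^{-\beta-2T}$. The message is the first $\beta+2T$ digits of $\xi_\sigma(a)$. For $x\ne0$, the multiples $jx$ with $1\le j\le2^{3\beta}$ are nonzero. So by the Erd\H os--Tur\'an inequality, $\xi_\sigma(x)$ has discrepancy $O(2^{-3\beta})$ on arcs. Two values at distance $\delta<2^{-\beta}$ collide with probability at most $1-2^\beta\delta+O(2^{-2T})$ over $u$, and values farther apart never collide. Averaging gives the collision bound.

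Let $m_1$ be maximal such that $m_1$ messages together take at most $2^{K-3k_0}$ values. Take $m_1$ sets from (T3) with $\varrho=1$, whose size is the key length. The universe has size $O(T^8\log n)\le s$. For $y\in\zo^s$, let $E(x,y)\in\Sigma^{m_1}$ list the hashes of $x$ under the keys $y|_{S_i}$.

Suppose first that $y$ is uniform and independent of $x=A+B$. Fix $i$ and the bits of $y$ outside $S_i$. The first $i-1$ symbols are determined by $y|_{S_i}$ and a function of $x$ with at most $|\Sigma|^{m_1-1}$ values. Given a value of probability $\mu$, the collision probability of $x$ is at most $2^{-K}/\mu$. By the leftover hash lemma and Jensen's inequality, the $i$th symbol is within
\[\sqrt{|\Sigma|^{m_1}2^{-K}+O(2^{-2T})}=O(2^{-T})\]
of uniform, given the earlier ones. So $E(A+B,y)$ is $O(n2^{-T})$-close to uniform.

Now fix a test $\mathcal T\subseteq\Sigma^{m_1}$. Let $\mathcal E_y$ be the set of pairs $(a,b)$ such that $E(a'+b,y)\in\mathcal T$ for some $a'$ having the same $m_1$ messages as $a$. For small $p$, the messages and $b$ determine the hashes. For large $p$, they do so unless some $\xi_\sigma(a+b)+u$ is within $2^{-\beta-2T}$ of a multiple of $2^{-\beta}$. This has probability $O(n2^{-2T})$ over $y$. Thus
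\[\E_y\Pr[\mathcal E_y]\le|\mathcal T|/|\Sigma|^{m_1}+O(n2^{-T}).\]

The set $\mathcal E_y$ is a disjoint union of rectangles, one for each list of messages. Those whose $a$-side has probability below $2^{k_0-K}$, or whose $b$-side has probability below $2^{-k_0}$, have total probability at most $2\cdot2^{-k_0}$. On each remaining rectangle both sources have min-entropy at least $k_0$, so $W=y$ has conditional probability at most $(1+\eta)2^{-s}$. Hence
\[\Pr\big[E(A+B,W(A+B))\in\mathcal T\big]\le(1+\eta)\,\E_y\Pr[\mathcal E_y]+2^{s+1-k_0}.\]
So $E(x,W(x))$ is $O(\eta+n2^{-T})$-close to uniform. Read it as an integer and reduce modulo $2^m$, where $m=\lfloor m_1\log|\Sigma|\rfloor-T$. This adds at most $2^{-T}$ to the error, and $m\ge(1-2/T)K-4k_0$.
\end{proof}

\section{Extractors for APs and GAPs}\label{sec:ap}
Theorem~\ref{THM:ap} follows from the next lemma, which replaces Lemma~\ref{lem:simple}. Put $N=2^{k-1}$, and let $j_1,j_2$ be independent and uniform in $\{0,\dots,N-1\}$.

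\begin{lem}\label{lem:ap}
Let $W$ come from the shallow tree with $t=n^{O(1)}$, and let $k$ exceed a sufficiently large fixed power of $\la$. If $x_0\in G$ and $g$ has order at least $N$, then $W$ is $R^{O(1)}$-simple for $A=x_0+j_1g$ and $B=j_2g$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{THM:ap} and Corollary~\ref{cor:gap}]
Take $\la=k^{\Omega(1)}$ small enough for Lemmas~\ref{lem:ap} and~\ref{lem:boost}. Choose $t$ as in the second part of Theorem~\ref{thm:bal}, with $\eps=1/2$. The source $X$ is $\alpha$-close to $X+(j_1+j_2)g$, which is a mixture of sums $A+B$ as above. Lemmas~\ref{lem:sieve}, \ref{lem:ap} and~\ref{lem:boost} give the theorem.

For the corollary, the triangle inequality shows that $g\in\Sym_{1-\alpha}(X)$ implies $jg\in\Sym_{1-j\alpha}(X)$, when $j\alpha<1$. A nonzero $g$ has order $p$. The step along a side of length $\ell$ of a proper GAP $X$ lies in $\Sym_{1-1/\ell}(X)$.
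\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ap}]
Call a gate in layer $2$ \emph{major} if some point is heavy for its view, with respect to $A$ or $B$.

\begin{claim}
If $u$ is major, there are $q\le2^R$ and a partition of $[0,2N)$ into $2^{R^{O(1)}}$ intervals, on each of which $Z_u(x_0+jg)$ depends only on $j\bmod q$.
\end{claim}
\begin{proof}
Let $(\vp,R)$ be the view. For more than $2^{-R/2}N$ values $j\in[0,N)$, the point $j\vp(g)$ is within $2^{-R}$ of one fixed point. Two of these values differ by some $1\le q\le2^{R/2+1}$, so $\delta=\|q\vp(g)\|<2^{1-R}$.

If $\delta>0$, consider a coordinate attaining $\delta$. Along one residue class modulo $q$, that coordinate moves in steps of size $\delta$. It passes the target arc at most $N\delta/q+2$ times, with at most $2^{2-R}/\delta$ hits each time. Summing over the classes gives
\[2^{-R/2}N\le2^{2-R}(N+2q/\delta),\]
and so $N\delta/q\le1$. This also holds if $\delta=0$.

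Thus along each residue class in $[0,2N)$, each query of Lemma~\ref{lem:leaf}(b) moves monotonically through a distance at most $2\cdot4^R$. Its answer changes $2^{O(R)}$ times. Cut at all these changes, over all queries and classes.
\end{proof}

\begin{claim}
Let $\Phi_0:\Z\to\zo$ be a conjunction of at most $2^R$ periodic conditions, each of period at most $2^R$, and let $0<\zeta<1/2$. There are periodic functions $\Phi^-\le\Phi_0\le\Phi^+$ whose difference has mean at most $4\zeta$. Each is a linear combination of indicators of residue classes, where the moduli and the sum of the absolute coefficients are at most $M=2^{(R+\log(1/\zeta))^{O(1)}}$.
\end{claim}
\begin{proof}
For each prime $\ell\le2^R$, consider the residue of $j$ modulo the largest power of $\ell$ not exceeding $2^R$. These residues are independent for $j$ uniform over a full period. Simulate each one by reducing a separate uniform $2R$-bit integer. The true joint law is at most $(1-2^{-R})^{-2^R}\le4$ times the simulated law, pointwise.

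Each condition depends on at most $R$ residues. So $\Phi_0$ becomes a CNF with $2^{O(R^2)}$ clauses in the simulating bits. Take $P^\pm$ from (T6), of degree $D=O((R^2+\log(1/\zeta))^2)$. They have $2^{O(RD)}$ nonzero Fourier coefficients, each at most $2$ in absolute value. Let $\Phi^\pm$ be their conditional expectations given the residues. Each character becomes a function bounded by $1$, with period at most $2^{RD}$. The inequalities are preserved, and the mean difference is at most $4\zeta$ under the true law.
\end{proof}

Now repeat the induction in Lemma~\ref{lem:simple}, with one change in layer $2$. Put $(C_u,Z'_u)=(Z_u,0)$ for major gates and $(C_u,Z'_u)=(0,\one_\Omega Z_u)$ for the others. We still have $Z'_u\le P_u$, and Claim~\ref{clm:cheap} still gives the base case. Layers $3$ and $4$ carry the root view, so $C_u=0$ there. Thus the factor $\Phi$ in \eqref{eq:factor} is just $\one_\Omega$, except in the step to layer $3$. In that step it is $\one_\Omega$ times a product of at most $\la t\le2^R$ terms $1-Z_u$ with $u$ major.

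Construct $\tilde\Psi$ for this step as before. Since
\[\|\Phi\Psi-\tilde\Phi\tilde\Psi\|_1\le\|\Psi-\tilde\Psi\|_1+\|\Phi-\tilde\Phi\|_1\max|\tilde\Psi|,\]
it suffices to approximate $\Phi$ to a prescribed accuracy $2^{-R^{O(1)}}$ with weight $2^{R^{O(1)}}$.

By the first claim, $[0,2N)$ splits into $I=2^{R^{O(1)}}$ intervals, on each of which the product over major gates is a function $\Phi_0(j_1+j_2)$ as in the second claim. Divide $[0,N)$ into $Q$ equal blocks, where $Q$ is a power of two. For all but an $O(I/Q)$ fraction of pairs of blocks, the sumset lies in one interval. On those pairs use $\one_\Omega\Phi^-(j_1+j_2)$ for $\tilde\Phi$, and on the others use $0$.

Within a pair of blocks, $j_1+j_2$ is $MQ/N$-close to uniform modulo any integer up to $M$. So
\[\|\Phi-\tilde\Phi\|_1=O(I/Q+\zeta+M^2Q/N).\]
The indicator of a residue class for $j_1+j_2$ has weight at most $M$, so $\tilde\Phi$ has weight at most $Q^2M^2$. Take $Q$ and $1/\zeta$ to be $2^{R^{O(1)}}$ and large enough. The last error term is then small enough by the hypothesis on $k$.
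\end{proof}

\appendix
\section{The dependence on $\alpha$}
\begin{prop}\label{prop:lower}
Let $f:G\to\zo^m$ be any function, and let $\alpha_0<\alpha\le1/2$, where $\alpha_0$ is a positive multiple of $2^{-m}$. There is a set $X$ with $|X+X|\le2|X|$ and $|\Sym_{1-\alpha}(X)|\ge(1-\alpha_0/\alpha)|G|$ such that $f(X)$ is at distance at least $\alpha_0$ from uniform.
\end{prop}
\begin{proof}
Obtain $X$ from $G$ by deleting the preimages of the $\alpha_02^m$ least popular outputs. Then $|X|\ge(1-\alpha_0)|G|\ge|G|/2$, and $f(X)$ misses a set of density $\alpha_0$. The mean of $1-|X\cap(X+g)|/|X|$ over $g\in G$ is $1-|X|/|G|\le\alpha_0$. Apply Markov's inequality.
\end{proof}

\begin{remark}\label{rem:rate}\rm
For $G=\Z_p$ and $k\ge\delta\log p$, the doubling condition can also be removed from the original construction by a standard argument. That construction maps $x$ to $g^x\in\F_q$, where $q=p^{O(1)}$ is prime and $g$ has order $p$. Bourgain \cite{Bou} shows that for each $\delta'>0$ there are $r$ and $\gamma>0$ such that, for large $q$, a product of $r$ independent uniform elements of subsets of $\F_q$ of size at least $q^{\delta'}$ has all nontrivial additive Fourier coefficients at most $q^{-\gamma}$. Adding $r-1$ independent copies of the $B$ in Lemma~\ref{lem:reduce} moves $X$ by at most $r\alpha$ and turns $g^X$ into such a product. The XOR lemma used in \cite{BGLZ} then gives error $O_\delta(\alpha)+p^{-\Omega_\delta(1)}2^{m/2}\log p$.
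\end{remark}

\end{document}
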